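\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hS}{\widehat{S}}

\begin{document}

\title[Orbit frames of two commuting operators]{An elementary approach to orbit frames of two commuting operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguilera, Cabrelli, Carbajal and Paternostro proved that every frame $\{T^kL^jw_i : k\in\Z,\ j\in J,\ i\in I\}$ generated by commuting operators $T$ and $L$ is similar to a unique model frame generated by two compressed shifts. They also proved that any two single generators differ by an invertible operator commuting with $T$ and $L$. We give short proofs of both theorems, for $J=\N_0$ and for $J=\Z$. The first is read off from one factorization of the synthesis operator. In the second, a telescoping sum takes the place of range functions, inner functions and the theory of $C_0$ contractions. Only elementary Hilbert space theory is used.
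\end{abstract}

\maketitle

\section{Introduction}

Suppose that a state $f$ in a separable Hilbert space $\HH$ evolves under a bounded operator $L^*$ and is tested, at each step, against fixed vectors $w_i$. The resulting data are the numbers $\langle f,L^jw_i\rangle$, and they determine $f$ stably exactly when the orbits $\{L^jw_i\}$ form a frame. For this reason frames of orbits are central to dynamical sampling; see \cite{ADK} for the origin of the subject and \cite{ACKM} for a survey.

Christensen, Hasannasab and Philipp \cite{CHP} modelled the frames $\{L^jw\}_{j\ge0}$ by compressed shifts on the Hardy space. Using Beurling's theorem, they showed that two generators for the same $L$ differ by an invertible operator commuting with $L$. The model was extended to several generators in \cite{CMS}.

Aguilera, Cabrelli, Carbajal and Paternostro \cite{ACCP} added a second operator $T$, invertible and commuting with $L$, and studied the systems $\{T^kL^jw_i\}$ with $k\in\Z$ and $j$ in $\N_0$ or $\Z$. Their main result, which we call the \emph{model theorem}, says that such a system is a frame if and only if $(\HH,T,L,\{w_i\}_{i\in I})$ is similar to a \emph{basic tuple} of compressed shifts, and that this basic tuple is unique. Their \emph{generator theorem} completes the picture for one vector: all single generators for the same $T$ and $L$ give similar tuples. We prove both theorems in full, without using any result of \cite{ACCP}.

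In the model theorem, the basic tuple is built from the kernel of the synthesis operator $C$. We claim no novelty for this construction, which the uniqueness statement forces. It is the one in \cite{CHP,CMS,ACCP}, and it reappears for other semigroups in \cite{BC,BHKLL,Che,DGL}. Our saving is in the converse and the uniqueness. In \cite{ACCP} they pass through four auxiliary statements on similarity and Parseval frames, and through a result of Han and Larson \cite{HL}. Here both follow at once from the identity $C=XP$, where $X$ is a similarity and $P$ is the projection onto the model space. So do the Parseval and Riesz cases. This is a streamlining of an argument that was already elementary.

For the generator theorem the method is different. The proof in \cite{ACCP} uses Helson's range functions \cite{He}, a Beurling-type theorem from \cite{ACCP22}, the fiberwise description of operators commuting with the bilateral shift, and minimal functions of $C_0$ contractions \cite[Chapter III]{NFBK}. The shortest argument we know for a statement of this kind is due to Dan, Guo and Li \cite[Proposition 2.3 and Corollary 2.4]{DGL}, in the setting of complete Nevanlinna--Pick kernels. It shows by strong approximation with polynomials that the bounded multipliers in $\ker C$ do not depend on the generator. It then quotes a Beurling-type theorem to see that these multipliers are dense in $\ker C$. A criterion for general semigroups is proposed in \cite{BHKLL}. We do not use it: the conclusion drawn from it for $\N_0^2$ in the arXiv version conflicts with the counterexample in \cite[Theorem 3.8]{DGL}.

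Our proof needs no information on the structure of $\ker C$. The Pythagorean theorem and a telescoping sum show that
\[
\sum_{k,j}|\langle T^kL^jy,x\rangle|^2\le K_x\|y\|^2,\qquad y\in\HH,
\]
for a complete set of vectors $x$. Hence every square-summable linear relation along one frame orbit passes, by continuity, to any other.

Two ingredients are classical. Transferring a relation from one cyclic vector to another by commutativity is the idea behind minimal functions and behind \cite[Proposition 2.3]{DGL}. Telescoping the defects of a contraction is a standard device of dilation theory \cite{NFBK}. To our knowledge, combining them so as to handle all square-summable relations directly is new.

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:systems} contains the model theorem, with the unilateral and bilateral cases treated together. Section \ref{sec:single} contains the generator theorem. Statements of \cite{ACCP} are numbered as in its arXiv version.

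\section{Preliminaries}\label{sec:prelim}

Hilbert spaces are complex and separable, and $\cB(\HH)$ is the algebra of bounded operators on $\HH$. An \emph{isomorphism} is a bounded linear bijection. We write $\N_0=\{0,1,2,\dots\}$, $\TT$ for the unit circle, and $P_\cN$ for the orthogonal projection onto a closed subspace $\cN$, regarded as a map onto $\cN$.

\subsection{Frames and synthesis operators}\label{sec:frames}

A countable family $\{x_\alpha\}$ in $\HH$ is a \emph{frame} if, for some $0<a\le b<\infty$,
\[
a\|x\|^2\le\sum_\alpha|\langle x,x_\alpha\rangle|^2\le b\|x\|^2,\qquad x\in\HH.
\]
It is a \emph{Parseval frame} if one can take $a=b=1$, and it is \emph{Bessel} if the upper bound holds. It is \emph{complete} if its span is dense.

Let $\{e_\alpha\}$ be an orthonormal basis of a Hilbert space $\cE$, with the same index set. The family is Bessel if and only if $e_\alpha\mapsto x_\alpha$ extends to a bounded operator $C:\cE\to\HH$, its \emph{synthesis operator}. In that case the sum above equals $\|C^*x\|^2$. An operator is onto exactly when its adjoint is bounded below, so
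\begin{equation}\label{eq:frame}
\{x_\alpha\}\text{ is a frame}\iff C\text{ is bounded and onto.}
\end{equation}
A frame is Parseval if and only if $CC^*$ is the identity, and it is a \emph{Riesz basis} if and only if $C$ is injective. See, for instance, \cite{Chr}.

\subsection{Shifts on vector-valued function spaces}

Let $I$ be an at most countable set and let $\{\varepsilon_i\}_{i\in I}$ be the canonical basis of $\ell^2(I)$. We consider two cases in parallel:
\[
\begin{array}{lll}
\text{\emph{unilateral}:} & J=\N_0, & \cE=L^2(\TT,H^2_{\ell^2(I)});\\[2pt]
\text{\emph{bilateral}:} & J=\Z, & \cE=L^2(\TT^2,\ell^2(I)).
\end{array}
\]
Here $H^2_{\ell^2(I)}$ is the Hardy space of $\ell^2(I)$-valued functions. Put $\Gamma=\Z\times J$, a commutative semigroup under addition. All we need about $\cE$ is that the functions
\[
e^i_s=\lambda^kz^j\varepsilon_i,\qquad s=(k,j)\in\Gamma,\ i\in I,
\]
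of the variables $\lambda,z\in\TT$ form an orthonormal basis.

Let $U$ and $\hS$ be multiplication by $\lambda$ and by $z$ on $\cE$. (In the bilateral case they are called $U_1$ and $U_2$ in \cite{ACCP}.) For $s=(k,j)\in\Gamma$, the isometry $V_s=U^k\hS^j$ satisfies
\[
V_se^i_t=e^i_{s+t},\qquad t\in\Gamma,\ i\in I.
\]

\section{Systems of iterations}\label{sec:systems}

We follow the terminology of \cite{ACCP}. A \emph{tuple} $(\HH,T,L,\{w_i\}_{i\in I})$ consists of a Hilbert space, commuting operators $T,L\in\cB(\HH)$, and vectors $w_i\in\HH$. The operator $T$ is required to be invertible, and so is $L$ in the bilateral case. Write
\[
\pi(s)=T^kL^j,\qquad s=(k,j)\in\Gamma.
\]
The \emph{orbit} of the tuple is the family $\{\pi(s)w_i\}_{s\in\Gamma,\,i\in I}$. When it is Bessel, its synthesis operator $C:\cE\to\HH$ is given by $Ce^i_s=\pi(s)w_i$. We speak of a \emph{frame-tuple}, \emph{Parseval-tuple} or \emph{Riesz-tuple} when the orbit is a frame, a Parseval frame or a Riesz basis of $\HH$.

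A \emph{similarity} from $(\HH',T',L',\{w_i'\}_{i\in I})$ to $(\HH,T,L,\{w_i\}_{i\in I})$ is an isomorphism $X:\HH'\to\HH$ such that
\[
XT'=TX,\qquad XL'=LX,\qquad Xw_i'=w_i\quad(i\in I).
\]
It carries the first orbit to the second, term by term. The tuples are \emph{similar} if such an $X$ exists, and \emph{unitarily equivalent} if it can be taken unitary.

\subsection{Basic tuples}

\begin{definition}
A closed subspace $\cN\subseteq\cE$ is a \emph{model space} if $\cN^\perp$ is invariant under $V_s$ for all $s\in\Gamma$. Its \emph{basic tuple} is
\[
(\cN,U|_\cN,A,\{\varphi_i\}_{i\in I}),\qquad A=P_\cN\hS|_\cN,\quad\varphi_i=P_\cN e^i_0.
\]
\end{definition}

In the unilateral case the condition says that $\cN$ reduces $U$ and is invariant under $\hS^*$. In the bilateral case it says that $\cN$ reduces both shifts. These are therefore exactly the basic tuples of \cite[Definitions 3.4 and 3.5]{ACCP}.

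Write $P=P_\cN$ and $\rho(s)=PV_s|_\cN$. The invariance of $\cN^\perp$ means that $\rho(s)P=PV_s$, which gives $\rho(s)\rho(t)=\rho(s+t)$. Thus a basic tuple is indeed a tuple, and
\begin{equation}\label{eq:orbit}
\rho(k,j)=(U|_\cN)^kA^j,\qquad\rho(s)\varphi_i=Pe^i_s.
\end{equation}

\subsection{Unilateral and bilateral frame-tuples}

The following is the model theorem \cite[Theorems 3.9 and 3.13]{ACCP}.

\begin{theorem}\label{thm:model}
A unilateral or bilateral tuple $(\HH,T,L,\{w_i\}_{i\in I})$ is a frame-tuple if and only if it is similar to a basic tuple of the same kind. The model space $\cN$ and the similarity $X:\cN\to\HH$ are then unique:
\begin{equation}\label{eq:unique}
\cN=(\ker C)^\perp,\qquad X=C|_\cN,
\end{equation}
where $C$ is the synthesis operator of the orbit.
\end{theorem}

\begin{proof}
Let $X$ be a similarity from the basic tuple of some $\cN$ to the given tuple. By \eqref{eq:orbit}, $XPe^i_s=X\rho(s)\varphi_i=\pi(s)w_i$. So the orbit has the bounded synthesis operator
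\begin{equation}\label{eq:factor}
C=XP.
\end{equation}
This operator is onto, so the orbit is a frame by \eqref{eq:frame}. Its kernel is $\cN^\perp$ and its restriction to $\cN$ is $X$, which proves \eqref{eq:unique}.

Conversely, suppose that the orbit is a frame. We have $CV_s=\pi(s)C$, since both sides send $e^i_t$ to $\pi(s+t)w_i$. Hence $\ker C$ is invariant under every $V_s$, and \eqref{eq:unique} defines a model space $\cN$ and an isomorphism $X$ satisfying \eqref{eq:factor}. It is a similarity because
\[
X\varphi_i=Ce^i_0=w_i,\qquad X\rho(s)=CV_s|_\cN=\pi(s)X.\qedhere
\]
\end{proof}

\begin{corollary}
A tuple is a Parseval-tuple if and only if it is unitarily equivalent to a basic tuple. It is a Riesz-tuple if and only if it is similar to $(\cE,U,\hS,\{e_0^i\}_{i\in I})$.
\end{corollary}

\begin{proof}
Each of the four conditions implies that the tuple is a frame-tuple, so \eqref{eq:factor} applies. Then $CC^*=XX^*$ is the identity exactly when $X$ is unitary, and $C$ is injective exactly when $\cN=\cE$.
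\end{proof}

\section{Frames of orbits of a single vector}\label{sec:single}

From now on $\#I=1$, and we drop the index $i$. If the orbit of a vector $v$ is Bessel, we denote its synthesis operator by $C_v$. Our goal is the generator theorem \cite[Theorems 4.1 and 4.7]{ACCP}.

\begin{theorem}\label{thm:generator}
Let $(\HH,T,L,w)$ be a unilateral or bilateral frame-tuple, and let $\cV$ be the set of all $v\in\HH$ for which $(\HH,T,L,v)$ is a frame-tuple of the same kind. Then
\[
\cV=\{Bw : B\in\cB(\HH)\text{ invertible},\ BT=TB,\ BL=LB\}.
\]
Equivalently, $v\in\cV$ exactly when $(\HH,T,L,v)$ and $(\HH,T,L,w)$ are similar.
\end{theorem}

In view of \eqref{eq:unique}, we have to show that $\ker C_v$ is the same for all $v\in\cV$. This rests on one estimate.

\begin{lemma}\label{lem:estimate}
Let $\cN$ be a model space and let $t=(l,m)\in\Gamma$. Then
\[
\sum_{s\in\Gamma}|\langle\rho(s)y,e_t\rangle|^2\le K\|y\|^2,\qquad y\in\cN,
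\]
with $K=1$ in the bilateral case and $K=2(m+1)$ in the unilateral case.
\end{lemma}

\begin{proof}
\textit{Bilateral case.} Here $\rho(s)y=V_sy$, so the sum is $\sum_s|\langle y,e_{t-s}\rangle|^2=\|y\|^2$.

\textit{Unilateral case.} Let $Q$ be the orthogonal projection onto the closed span of $\{e_{(k,m)}:k\in\Z\}$. Since $\langle U^kA^jy,e_{(l,m)}\rangle=\langle A^jy,e_{(l-k,m)}\rangle$, the sum equals
\[
\sum_{j\ge0}\|QA^jy\|^2.
\]
Put $n=m+1$, so that $Q\hS^n=0$. For $u\in\cN$, the vector $A^nu$ is the orthogonal projection of $\hS^nu$ onto $\cN$, by \eqref{eq:orbit}. The Pythagorean theorem therefore gives
\[
\|QA^nu\|^2=\|Q(\hS^nu-A^nu)\|^2\le\|\hS^nu-A^nu\|^2=\|u\|^2-\|A^nu\|^2.
\]
Take $u=A^jy$ and sum over $j\ge0$. The right side telescopes, and $\|A\|\le1$, so
\[
\sum_{j\ge n}\|QA^jy\|^2\le\sum_{j=0}^{n-1}\|A^jy\|^2\le n\|y\|^2.
\]
Each of the $n$ remaining terms is at most $\|y\|^2$.
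\end{proof}

\begin{proposition}\label{prop:kernel}
Let $\cN$ be a model space, and let $v,w\in\cN$ have Bessel orbits under $\rho$. If the orbit of $w$ is complete in $\cN$, then $\ker C_w\subseteq\ker C_v$.
\end{proposition}

\begin{proof}
Let $f=\sum_sf_se_s\in\ker C_w$ and fix $t\in\Gamma$. By Lemma \ref{lem:estimate} and the Cauchy--Schwarz inequality,
\[
\Lambda(y)=\sum_{s\in\Gamma}f_s\langle\rho(s)y,e_t\rangle
\]
is a bounded linear functional on $\cN$. The operators $\rho(s)$ commute, so
\[
\Lambda(\rho(r)w)=\langle\rho(r)C_wf,e_t\rangle=0,\qquad r\in\Gamma.
\]
By completeness $\Lambda=0$. In particular $\langle C_vf,e_t\rangle=\Lambda(v)=0$. As $t$ was arbitrary, $C_vf=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generator}]
If $B$ is invertible and commutes with $T$ and $L$, then $C_{Bw}=BC_w$ is bounded and onto, so $Bw\in\cV$.

Now let $v\in\cV$. The statement is invariant under similarity, so by Theorem \ref{thm:model} we may assume that $(\HH,T,L,w)$ is the basic tuple of a model space $\cN$. Frames are Bessel and complete, so Proposition \ref{prop:kernel} applies in both directions and gives
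\[
\ker C_v=\ker C_w=\cN^\perp.
\]
By \eqref{eq:unique}, $B=C_v|_\cN$ is a similarity from this basic tuple to $(\HH,T,L,v)$. That is, $B$ is invertible, commutes with $T$ and $L$, and sends $w$ to $v$.
\end{proof}

In \cite{ACCP} the unilateral generator theorem is deduced from a rigidity property of model spaces under intertwining isomorphisms \cite[Theorem 4.2]{ACCP}. That property also follows, under a weaker hypothesis.

\begin{corollary}
Let $(\cN_1,U|_{\cN_1},A_1,\varphi_1)$ and $(\cN_2,U|_{\cN_2},A_2,\varphi_2)$ be basic tuples of the same kind, each with one generator. Suppose that $\Psi:\cN_1\to\cN_2$ is bounded and injective, has dense range, and satisfies $\Psi U|_{\cN_1}=U|_{\cN_2}\Psi$ and $\Psi A_1=A_2\Psi$. Then $\cN_1=\cN_2$.
\end{corollary}

\begin{proof}
By \eqref{eq:orbit}, the orbits of $\Psi\varphi_1$ and $\varphi_2$ in $\cN_2$ have synthesis operators $\Psi P_{\cN_1}$ and $P_{\cN_2}$. Both are bounded with dense range, so both orbits are Bessel and complete. By Proposition \ref{prop:kernel} their kernels, $\cN_1^\perp$ and $\cN_2^\perp$, coincide.
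\end{proof}

\begin{remark}\
\begin{enumerate}
\item[(a)] The proofs use nothing about $\Z$ except that it is a countable abelian group. They remain valid for $\Gamma=G\times J$ with any such group $G$, on taking $\cE=\ell^2(\Gamma\times I)$ and replacing the powers of $T$ by a representation of $G$. When $G$ is trivial, this recovers the equivalence of generators in \cite{CHP} without Beurling's theorem.

\item[(b)] Apart from Lemma \ref{lem:estimate}, the arguments also work for $\Gamma=\N_0^2$, with both shifts compressed. There Theorem \ref{thm:generator} fails: by \cite[Theorem 3.8]{DGL}, some commuting pair has two frame generators over $\N_0^2$ that are not related by any invertible operator commuting with the pair. So commutativity and the frame property alone cannot prove the theorem, and the lemma is the one place where the form of $\Gamma$ matters.

\item[(c)] Theorem \ref{thm:generator} does not extend to several generators. As observed in \cite[Remark 4.9]{ACCP}, if $w\in\cV$ is nonzero, the pairs $(w,aw)$ give frame-tuples that are not similar for distinct scalars $a$.
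\end{enumerate}
\end{remark}

\end{document}
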